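# Recognizing 2-convex and 3-convex polygons in optimal time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simple polygon is *k-convex* if every line meets it in at most $k$ connected components. We show that deciding whether an $n$-gon is 3-convex takes $\Theta(n\log n)$ time, improving the previous bound of $O(n^2)$. We also decide 2-convexity in $O(n)$ time, improving $O(n\log n)$. This settles both recognition problems posed by Aichholzer, Aurenhammer, Demaine, Hurtado, Ramos and Urrutia. For every fixed $k\ge5$, we show that the problem needs $n^{2-o(1)}$ time under the 4-AP hypothesis.

## 1. Introduction

### Previous results

Aichholzer et al. [1] introduced $k$-convex polygons. They showed that $k$-convexity can be decided in $O(n^2)$ time, that 2-convexity can be decided in $O(n\log n)$ time, and that deciding 4-convexity is 3SUM-hard. Their first two open problems ask:

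- Can 2-convexity be decided in linear time?
- Is 3-convexity 3SUM-hard, or can it be decided in subquadratic time?

To our knowledge, both questions have remained open.

The 3SUM hypothesis has since been refuted [2], so 3SUM-hardness no longer indicates quadratic complexity. Fischer [9] restored many geometric lower bounds using the *4-AP hypothesis* [7]. It states that, for every $\varepsilon>0$, no $O(N^{2-\varepsilon})$-time algorithm detects a nonconstant four-term arithmetic progression in a subset of $\{1,\dots,N\}$. His list of problems does not include $k$-convexity.

### New results

Our algorithms are deterministic, run on the real RAM, and accept arbitrary simple polygons.

**Theorem 1.** Whether a simple $n$-gon is 3-convex can be decided in $O(n\log n)$ time and $O(n)$ space.

**Theorem 2.** Deciding 3-convexity requires $\Omega(n\log n)$ time in the algebraic computation tree model, even for $x$-monotone polygons.

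**Theorem 3.** Whether a simple $n$-gon is 2-convex can be decided in $O(n)$ time.

**Theorem 4.** Fix $k\ge5$ and $\varepsilon>0$. Under the 4-AP hypothesis, $k$-convexity cannot be decided in $O(n^{2-\varepsilon})$ time.

The main result is Theorem 1. The difficulty is that a 3-convex polygon can have quadratically many bitangents, so the function giving the number of edges crossed by a line can have quadratic complexity. We write this function, up to normalization, as a sum of two functions of *linear* complexity. Theorem 4 combines the small zigzags ("noses") of [1] with Fischer's use of four parallel walls.

### Tools

We use the following published results.

- **Ray shooting [6].** A simple $n$-gon can be preprocessed in $O(n\log n)$ time and $O(n)$ space for ray-shooting queries in $O(\log n)$ time.
- **Dynamic hulls [4].** The convex hull of at most $n$ points can be maintained in $O(n)$ space, with amortized $O(\log n)$ time per insertion or deletion and $O(\log n)$ time per tangent query.
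- **Plane sweep [10].** The trapezoidal decomposition of $N$ segments with $I$ crossings can be built in $O((N+I)\log N)$ time and $O(N+I)$ space. Whether two of $N$ trapezoids have overlapping interiors can be decided in $O(N\log N)$ time.
- **Simplicity testing [5].** Whether a closed polygonal curve is simple can be decided in linear time.
- **Ben-Or's theorem [3].** An algebraic computation tree deciding a subset of $\mathbb R^m$ with $M$ connected components has depth $\Omega(\log M-m)$.

## 2. Preliminaries

Polygons are closed sets. Let $\kappa(P)$ be the least $k$ for which $P$ is $k$-convex. A line $\ell$ is *generic* if it contains no vertex. For such a line, $c(\ell)$ denotes the number of edges it crosses, and $\operatorname{st}(P)=\max_\ell c(\ell)$.

Let $P^+$ be obtained by moving all edges outward by a sufficiently small amount. Then
$$\operatorname{st}(P)\le 2\kappa(P)\le \operatorname{st}(P^+).\tag{1}$$
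The first inequality is immediate. For the second, collinear points lying alternately in and outside $P$ lie alternately in the interior and exterior of $P^+$, and this survives a perturbation of the line.

We say $P$ is in *general position* if no three vertices are collinear and no two have the same abscissa. Small perturbations then preserve $\operatorname{st}$, so $\operatorname{st}(P)=2\kappa(P)$. Sections 3 and 5 assume general position. Section 7 removes the assumption.

A line through a vertex $v$ is *tangent at $v$* if both neighbours of $v$ lie strictly on the same side of it. A *bitangent* is a line tangent at two vertices.

We identify the line $y=tx+h$ with the point $(t,h)$ of the *dual plane*. The nonvertical lines through a point $v$ form a line $v^*$ in that plane.

Let $K=\operatorname{conv}P$. The vertices of $K$ occur on $\partial P$ in their cyclic order and divide it into chains. A chain $Q$ with at least two edges is a *pocket*. It has two *ends*, and its other vertices are *inner*. The edge of $K$ joining its ends is its *lid*. Write $C_Q=\operatorname{conv}Q$, and let $|Q|$ be the number of vertices of $Q$. Then $\sum_Q|Q|\le2n$.

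If a generic line $\ell$ crosses $j$ edges of $Q$, put $g_Q(\ell)=\lfloor j/2\rfloor$. The number $j$ is odd exactly when $\ell$ crosses the lid. Hence every generic line meeting $K$ satisfies
$$c(\ell)=2+2\sum_Q g_Q(\ell).\tag{2}$$
Thus $\operatorname{st}(P)\le6$ if and only if $\sum_Qg_Q\le2$ on all generic lines.

Since $Q$ is connected, a line meets $Q$ if and only if it meets $C_Q$. In particular, a generic line that meets $C_Q$ and misses the lid has $g_Q\ge1$.

## 3. Recognizing 3-convex polygons

### 3.1 Corners and partners

A *corner* is a pair $(v,Q)$, where $v$ is a vertex of the pocket $Q$. We define its *active* and *critical* lines, all of which pass through $v$.

- If $v$ is inner, the active lines are the tangents at $v$. The critical lines join $v$ to its two neighbours and to the two ends of $Q$.
- If $v$ is an end, the active lines are those meeting the interior of $C_Q$. The critical lines contain the two edges of $C_Q$ at $v$.

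In both cases the active lines form an open double wedge bounded by critical lines.

**Lemma 5.** Let $u\ne v$, and let $\ell=uv$ be active for the corners $(u,Q)$ and $(v,Q')$. There are generic lines arbitrarily close to $\ell$ on which all of the following hold.

(a) $g_Q\ge1$ and $g_{Q'}\ge1$.

(b) If $Q=Q'$, then $g_Q\ge2$.

(c) If $u$ is inner, and $\ell$ meets the interior of $C_Q$ but misses the lid of $Q$, then $g_Q\ge2$.

*Proof.* By perturbing $\ell$ we can prescribe the sides of $u$ and $v$ independently, without changing the side of any other vertex. Put an inner vertex on the side opposite to its neighbours. Put an end on the same side as the other end of its pocket. These reference vertices are off $\ell$, because $\ell$ is active.

For an inner vertex, both incident edges are now crossed. For an end, both ends of the pocket are on one side, and by activity some vertex of the pocket is on the other. This proves (a).

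If $Q=Q'$ and both vertices are inner, then they are nonadjacent, and four distinct edges are crossed. They cannot both be ends, since the line of the lid is not active.

In the remaining case of (b), and in (c), both ends of $Q$ are on one side and some vertex of $Q$ off $\ell$ is on the other. Moreover, an inner vertex on $\ell$ has been separated from both its neighbours. Reversing its sign would remove two sign changes along $Q$ and leave at least two. So at least four edges are crossed. ∎

Let $(v,Q')$ be a corner and let $Q\ne Q'$ be a pocket.

- The corner is *near* $Q$ if one of its critical lines meets $C_Q$.
- It is a *partner* of $Q$ if it is not near $Q$ and one of its active lines meets $C_Q$.

For a partner, $v\notin C_Q$, and the lines through $v$ that meet $C_Q$ form an angular interval containing no critical line. Therefore **all** these lines are active. Let $W_Q$ be the set of vertices of the partners of $Q$.

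If $P$ is 3-convex, there are only $O(n)$ near pairs. Indeed, there are $O(n)$ critical lines. Each contains two vertices and properly crosses at most six edges, so it meets at most ten pockets.

There can be quadratically many partner pairs. They are controlled by the next lemma.

**Lemma 6 (separation).** If $P$ is 3-convex, then $C_Q\cap\operatorname{conv}W_Q=\emptyset$ for every pocket $Q$.

*Proof.* No point of $W_Q$ lies in $C_Q$. Suppose that a segment $vw$ with $v,w\in W_Q$ meets $C_Q$. Its line $\ell$ contains no vertex of $Q$, and $\ell\cap C_Q$ lies between $v$ and $w$. Both $v$ and $w$ lie strictly on the same side of the line of the lid. Hence $\ell$ misses the lid, and $g_Q\ge1$ on all generic lines near $\ell$.

The line $\ell$ is active for both partners. By Lemma 5(a,b), their pockets contribute at least 2 to the sum in (2) on some nearby generic line. The total is at least 3, a contradiction.

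So $C_Q$ misses the boundary of $\operatorname{conv}W_Q$. If the two convex sets met, $C_Q$ would lie in the interior of $\operatorname{conv}W_Q$, and hence in the interior of $K$. But $C_Q$ contains a vertex of $K$. ∎

### 3.2 Splitting the crossing function

For each pocket choose a nonzero linear functional $\varphi_Q$ such that
$$\varphi_Q(w)>\varphi_Q(p)\qquad\text{for all }w\in W_Q,\ p\in C_Q.\tag{3}$$
On a generic line $\ell$ of slope $t$, give $Q$ a *colour*, $L$ or $R$, as follows.

- If $\ell$ crosses the lid of $Q$, the colour is $L$ or $R$ according to whether that crossing is the left or the right end of $\ell\cap K$. This depends only on which end of $Q$ is above $\ell$.
- Otherwise, the colour is $L$ if $\varphi_Q(1,t)>0$, and $R$ if not.

For $X\in\{L,R\}$, let $F_X(\ell)$ be the sum of $g_Q(\ell)$ over the pockets that have colour $X$ on $\ell$. Then
$$F_L+F_R=\sum_Qg_Q.$$

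We now define two classes, $L$ and $R$, of segments and rays in the dual plane. Let $t_Q$ be the root of $\varphi_Q(1,t)=0$, if there is one.

- The *cut* of $Q$ is the vertical dual segment consisting of the lines of slope $t_Q$ that meet $C_Q$. It belongs to both classes.
- For each corner $(v,Q)$, split the active part of $v^*$ at $t=t_Q$. If $v$ is inner, also split it at the lines joining $v$ to the ends of $Q$. This gives $O(1)$ open *pieces*. The colour of $Q$ is constant along each side of a piece. Put the piece in class $X$ if the colour $X$ occurs on at least one of its sides.

Each class has $O(n)$ members.

**Lemma 7.** $F_X$ is constant on the generic lines in each face of the arrangement of class $X$. This holds whether or not (3) is satisfied.

*Proof.* The contribution of $Q$ to $F_X$ can change only across $t=t_Q$, or across a line $v^*$ with $v$ a vertex of $Q$. Follow a path within a face that crosses these lines transversally and avoids their intersection points.

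When the path crosses $t=t_Q$, it is off the cut, so $g_Q=0$ on both sides. Suppose it crosses $v^*$ at a line that is not active for $(v,Q)$. If $v$ is inner, neither $g_Q$ nor the colour changes. If $v$ is an end, $g_Q=0$ on both sides. Finally, if the path crosses a piece, that piece is not in class $X$, so $Q$ contributes zero on both sides. ∎

**Lemma 8.** If $P$ is 3-convex and (3) holds, each class has $O(n)$ crossing points.

*Proof.* We ignore the $O(n)$ endpoints of pieces.

**Crossings with cuts.** The cut of $Q$ crosses $O(|Q|)$ pieces of corners of $Q$. Suppose it crosses a piece of a corner of another pocket. The corresponding line is active and meets $C_Q$, and $\varphi_Q$ is constant on it. By (3) the corner is not a partner of $Q$, so it is near $Q$. Each near pair gives at most one such crossing.

Every other crossing is a line $\ell=uv$, with $u\ne v$, that is active for corners $(u,Q)$ and $(v,Q')$. Discard the $O(n)$ lines joining an end of a pocket to another vertex of that pocket. Two cases remain.

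**Case 1: $Q=Q'$, and $u,v$ are both inner.** Write $Q=q_0\dots q_m$, with $u$ before $v$. A perturbation of $\ell$ crosses the four edges at $u$ and $v$. No generic line crosses more than five edges of $Q$. Hence $\ell$ properly crosses at most one edge of $Q$.

If no edge before $v$ is properly crossed, then $\ell$ contains an edge of $\operatorname{conv}\{q_0,\dots,v\}$ incident to $v$. There are at most two such lines for each $v$. The case in which no edge after $u$ is properly crossed is symmetric.

Otherwise the crossed edge $q_iq_{i+1}$ lies between $u$ and $v$. Then $\operatorname{conv}\{q_0,\dots,q_i\}$ and $\operatorname{conv}\{q_{i+1},\dots,q_m\}$ are disjoint, and $\ell$ is one of their two separating common tangents.

Altogether, Case 1 gives at most $6|Q|$ lines for each $Q$.

**Case 2: $Q\ne Q'$, $v\notin Q$ and $u\notin Q'$.** Call a pocket *pierced* if $\ell$ crosses the relative interior of its lid. If both pockets are pierced, their colours are constant and opposite near $\ell$. The two pieces then share no class. So assume that at least one pocket is not pierced.

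Suppose $Q$ is not pierced. Then $u$ is an end of $Q$, or $\ell$ supports $C_Q$, since otherwise Lemma 5(a,c) gives a line with $g_Q+g_{Q'}\ge3$. For given $(v,Q')$ and $Q$, this leaves at most four possible lines. We may therefore discard the $O(n)$ crossings at which $Q$ is not pierced and $(v,Q')$ is near $Q$. Discard the symmetric crossings too.

At every remaining crossing, *if one of the two pockets is not pierced, the other corner is its partner.*

Name the corners so that $u$ is to the left of $v$. We claim that $Q$ has colour $L$ on all generic lines near $\ell$.

First suppose $Q$ is not pierced. Then $\varphi_Q(v-u)>0$, so the colour is $L$ on nearby lines that miss the lid. Nearby lines can cross the lid only if $u$ is an end of $Q$. They then cross it close to $u$, which is the left end of $\ell\cap K$. So the colour is again $L$.

Now suppose $Q$ is pierced, and let $ab$ be its lid. Then $u$ is inner. Also $Q'$ is not pierced, so $(u,Q)$ is a partner of $Q'$. Assume that $\ell$ crosses $ab$ at the right end of $\ell\cap K$. Then $v$ lies in the interior of the triangle $uab$. The critical lines $ua$ and $ub$ miss $C_{Q'}$, so $C_{Q'}$ lies in the open cone with apex $u$ spanned by $a$ and $b$. This cone meets $K$ in the triangle $uab$ with its closed sides $ua$ and $ub$ removed. That set contains no vertex of $K$, whereas $C_{Q'}$ does. So the lid is crossed at the left end, and the claim follows.

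The mirror argument shows that $Q'$ has colour $R$ near $\ell$. Hence the two pieces share no class. ∎

### 3.3 Proof of Theorem 1

We first describe the algorithm and bound its running time for a 3-convex input.

**Step 1: line queries.** Compute $K$ and all the hulls $C_Q$. The polygon $P$ and the simple polygons bounded by the pockets and their lids tile $K$. Preprocess each of them for ray shooting.

Given a generic line, find where it enters $K$ by binary search, and follow it by ray shooting. Reject if it crosses a seventh edge of $P$. Otherwise we obtain all crossed edges in $O(\log n)$ time. A query line through vertices is treated as shifted upward infinitesimally.

**Step 2: near pairs.** Query every critical line. The crossed edges, together with the two vertices on the line, identify all pockets that it meets. This lists all near pairs.

**Step 3: partners.** Number the pockets $Q_1,\dots,Q_p$ in cyclic order, and let $a_i$ be the first end of $Q_i$. Fix a corner $(v,Q')$. Apart from $Q'$ and the $O(1)$ pockets it is near, the corner is a partner of $Q_i$ exactly when the line $va_i$ is active.

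The points $a_i$ are in convex position, and the active wedge is bounded by two lines. So the indices $i$ for which the corner is a partner of $Q_i$ form $O(1)$ intervals. Binary search finds them in $O(\log n)$ time.

Consequently, the sets $W_{Q_1},\dots,W_{Q_p}$ can be generated in order with $O(n)$ insertions and deletions in total.

**Step 4: separating functionals.** Perform these updates in a dynamic hull structure. If $W_Q$ is empty, choose $\varphi_Q$ arbitrarily.

Otherwise, by Lemma 6, $C_Q$ and $\operatorname{conv}W_Q$ have two separating common tangents. Each passes through a vertex of $C_Q$. To find them, query the tangents to $\operatorname{conv}W_Q$ from every vertex of $C_Q$, and test each answer against that vertex's two neighbours on $C_Q$. This costs $O(|Q|\log n)$ time.

Write the two lines as $f_1=0$ and $f_2=0$, where the affine functions $f_j$ are nonpositive on $C_Q$ and nonnegative on $W_Q$. On these two sets, $f_1+f_2$ can vanish only at the intersection point of the two lines. That point does not belong to both sets. So the linear part of $f_1+f_2$ satisfies (3).

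**Step 5: the two functions.** Construct both classes, merging overlapping collinear members within each class. Build their trapezoidal decompositions separately. By Lemma 8 this takes $O(n\log n)$ time and gives $O(n)$ trapezoids, some of them unbounded.

Label each trapezoid of class $X$ with its value of $F_X$, using Lemma 7 and one line query. If no query rejects, all labels are at most 2.

**Step 6: their sum.** Test whether an $L$-trapezoid with label 2 overlaps an $R$-trapezoid with label at least 1. Trapezoids of one decomposition have disjoint interiors, so this is a single overlap-detection sweep. Repeat with $L$ and $R$ exchanged. Reject if an overlap is found, and accept otherwise.

An overlap gives an open set of lines with $F_L+F_R\ge3$, so $P$ is not 3-convex. Conversely, if $P$ is not 3-convex, then $F_L+F_R\ge3$ on an open set. Some point of that set is interior to a trapezoid of each decomposition. Both labels are at most 2, so Step 6 finds an overlap.

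**Arbitrary inputs.** We also reject if Step 4 fails to find a separating functional, or if Step 5 exceeds the linear crossing bound of Lemma 8. Neither happens for a 3-convex polygon. The algorithm is therefore correct on all inputs, and always uses $O(n\log n)$ time and $O(n)$ space. ∎

## 4. The matching lower bound

*Proof of Theorem 2.* Let $m\ge3$ and $\eta=1/(100m)$. Put $z_i=(i,\eta i^2)$ for $0\le i\le2m+1$. The line $z_iz_j$ has slope $\eta(i+j)$. Let $D_i$ be the disc of radius $3\varepsilon$ about $z_i$. Choose $\varepsilon>0$, depending only on $m$, sufficiently small. In particular, we require that:

1. no line meets three of the discs;
2. every line meeting two discs $D_i,D_j$ has slope within $\eta/8$ of $\eta(i+j)$.

Put $\delta=\varepsilon\eta/8$. For $s\in(0,1/10)^m$, define an $x$-monotone polygon $P(s)$ with $8m+2$ vertices. Its upper boundary is the edge $z_0z_{2m+1}$. Its lower boundary passes through pockets $Q_1,\dots,Q_{2m}$. The ends of $Q_i$ are the points of the parabola $y=\eta x^2$ with abscissae $i\pm2\varepsilon$.

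- For $i>m$, the only inner vertex of $Q_i$ is $z_i+(0,\varepsilon)$.
- For $i\le m$, the inner vertices are
$$u_i=z_i+\varepsilon(-1,1-s_i),\qquad w_i=z_i+(0,\varepsilon-\delta),\qquad v_i=z_i+\varepsilon(1,1+s_i).$$

Each $Q_i$ lies in the interior of $D_i$. The heights of its ends differ from that of $z_i$ by less than $\varepsilon/10$.

A line with $g_{Q_i}=2$ must have $i\le m$ and must pass below $u_i,v_i$ and above $w_i$. Its slope is therefore within $\delta/\varepsilon=\eta/8$ of $s_i$.

*Yes-instances.* Choose $j_1,\dots,j_m\in\{m+1,\dots,2m-1\}$ and put $s_i=\eta(i+j_i+\tfrac12)$. By property 2, a line with $g_{Q_i}=2$ meets no other pocket. By property 1, every other line also has $\sum_Qg_Q\le2$. The same bound holds for all sufficiently small perturbations of the polygon. By (1) and (2), $P(s)$ is 3-convex.

*No-instances.* For $i\le m<j\le2m$, let $\lambda_{ij}$ be the line through $z_i+(0,\varepsilon-\delta/2)$ and $z_j+(0,\varepsilon/2)$. Its slope $\tau_{ij}$ is within $\eta/8$ of $\eta(i+j)$. If $s_i=\tau_{ij}$, then $\lambda_{ij}$ crosses all four edges of $Q_i$ and both edges of $Q_j$. Hence $P(s)$ is not 3-convex, whatever the other coordinates of $s$ are.

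The hyperplanes $s_i=\tau_{ij}$ separate the $(m-1)^m$ yes-instances from one another. So the set of $s$ for which $P(s)$ is 3-convex has at least $(m-1)^m$ components. The polygon $P(s)$ is computed from $s$ in $O(m)$ operations. Ben-Or's theorem now gives the bound $\Omega(m\log m)$. ∎

## 5. Recognizing 2-convex polygons

We replace the characterization in [1], which uses inner tangents and inflection edges, by one that involves only bitangents.

**Lemma 9.** A polygon in general position is 2-convex if and only if every bitangent supports $K$.

*Proof.* Suppose a bitangent at $u,v$ has vertices strictly on both sides. Perturb it so that $u$ and $v$ lie on the same sides as their respective neighbours. The resulting line crosses at least two edges. Putting both vertices on the opposite sides adds four crossings. So $P$ is not 2-convex.

Conversely, suppose every bitangent supports $K$. For any line $\ell$, record the sides of the vertices off $\ell$ in cyclic order, and let $c^-(\ell)$ be the number of sign changes.

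Roll a line around $\partial P$. At each vertex, turn it through the tangents there, from the line of the incoming edge to the line of the outgoing edge. This gives a closed curve $\Gamma$ of lines that contains all tangents.

Along $\Gamma$, the value $c^-$ is locally constant except at bitangents. To see this, consider a moment when the line pivoting at $v$ contains another vertex $w$ and is not a bitangent.

- If $w$ is not adjacent to $v$, the neighbours of $w$ lie on opposite sides. So the side of $w$ does not affect the count.
- If $w$ is adjacent to $v$, then on nearby tangents at $v$ it lies on the side of the other neighbour of $v$. Again it does not affect the count. The same holds for $v$ on nearby tangents at $w$.

At each bitangent $c^-=0$, so $c^-\le2$ nearby on $\Gamma$. If there are no bitangents, then $c^-$ is identically zero on $\Gamma$, because $\Gamma$ contains supporting lines of $K$. In either case $c^-\le2$ throughout $\Gamma$.

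Suppose a generic line has $c\ge6$. We may assume that it is not parallel to any line through two vertices. Translate it until $c$ first changes. This happens at a tangent $\ell$ through exactly one vertex. Just before that moment, $c\le c^-(\ell)+2\le4$, a contradiction. ∎

*Proof of Theorem 3.* First sort the vertices by abscissa, as in [1]: insert them in boundary order into a linked list, starting each search at the previous vertex. If $P$ is 2-convex, each abscissa lies strictly within the $x$-range of at most four edges, so this takes linear time. Reject if that bound is exceeded. Compute $K$ from the sorted list in linear time.

Let $T$ be one more than the largest absolute slope between consecutive vertices of the list. Every line through two vertices then has slope in $(-T,T)$.

Build a straight-line drawing $D$ in the dual strip $|t|\le T$ as follows.

1. For each vertex $v$, draw the closure of the set of tangents at $v$. This consists of one or two segments of $v^*$. Segments of adjacent vertices share a node at the line of their common edge.
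2. Insert a node at the line of each lid, where two segments cross.
3. Join consecutive nodes on $t=T$, and likewise on $t=-T$. Their order is that of the sorted list or its reverse, since all crossings of the lines $v^*$ occur inside the strip.

This takes linear time, and all degrees are at most four.

The underlying graph is connected. Every arc of $\Gamma$ in the strip reaches its boundary, and the upper supporting lines of $K$ give a path between the two sides.

By general position, two edges of $D$ can meet only at a common node or in a proper crossing. The proper crossings are exactly the bitangents that do not support $K$. By Lemma 9, it remains to test whether $D$ has a crossing.

Choose a spanning tree of $D$. Detach each other edge at one end and shorten it there infinitesimally. The result is a drawing of a tree with the same crossings. Trace around this tree at a still smaller infinitesimal offset, following the cyclic order of the edges at each node.

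The traced closed polygonal curve has $O(n)$ vertices, each computed in constant time. If the tree has no crossing, the curve bounds a thin neighbourhood of the tree and is simple. If two edges cross, their offset copies cross too. Chazelle's simplicity test therefore finishes the algorithm in $O(n)$ time. ∎

## 6. Quadratic hardness for k ≥ 5

*Proof of Theorem 4.* Let $A\subseteq\{1,\dots,N\}$, with $N$ large in terms of $k$. The first two terms of a nonconstant progression differ in some bit. For each bit position and each bit value, let $A_1$ consist of the elements of $A$ having that value there. Put $A_2=A\setminus A_1$ and $A_3=A_4=A$. It suffices to decide, for each of these $O(\log N)$ instances, whether $A_1\times\dots\times A_4$ contains a progression.

Set $\rho=N^{-3}$, $\eta=N^{-7}$ and $e_i=(-1)^{i+1}$. Take the following points:

- *valleys* $(2j+\tfrac12,\,-1/\eta)$ for $0\le j\le k-3$;
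- *peaks* $(2j-\tfrac12,\,N^2)$ for $1\le j\le k-3$;
- $p_{i,a}=(i+e_i\eta a^2,\ a)$ for $1\le i\le4$ and $a\in A_i$. These form *wall $i$*.

Join the points in order of abscissa. Close the chain to a polygon $P_0$, using two vertices one unit below the first and last valleys.

Each arch between consecutive valleys is strictly concave. Indeed, going up a nonempty wall, $|dx/dy|$ is at most $\eta$ on the edge from the valley. It then takes increasing values $\eta(a+a')\in[3\eta,2N\eta]$. On the edge to the peak it is at least $1/(4N^2)$. Thus $P_0$ is a union of $k-3$ convex polygons, and $\operatorname{st}(P_0)\le2k-6$.

Obtain $P$ by inserting into the chain, in order of abscissa, the vertices
$$p'_{i,a}=\bigl(i+e_i\eta(a^2-\rho),\ a+\rho\bigr)\qquad(a\in A_i).$$
Call the edge $p_{i,a}p'_{i,a}$ a *nose*. Each insertion adds at most two crossings with a line, and adds none unless the line crosses that nose. So $c(\ell)\ge2k+2$ requires $\ell$ to cross at least four noses.

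No line crosses three noses of one wall. In the affine coordinates $(e_i(x-i)/\eta,\ y)$, the crossing points would be within $\rho$, coordinatewise, of three distinct points $(a^2,a)$. The orientation determinant of the latter points is a nonzero integer, and the displacement changes it by only $O(N^2\rho)=o(1)$.

A line crossing four noses therefore meets at least two walls, and so has slope $O(N)$. Since each wall has width at most $\eta N^2$, the line crosses exactly one nose on each wall, say the one for $a_i\in A_i$. Its height at $x=i$ is $a_i+o(1)$. The second differences of the integers $a_1,\dots,a_4$ must then vanish.

Hence, if there is no progression, $\operatorname{st}(P)\le2k$. The same argument applies to sufficiently small perturbations of $P$, so $P$ is $k$-convex by (1).

Conversely, let $a_1,\dots,a_4$ be a progression, and take the line through the points $(i,a_i+\rho/2)$. It passes above all valleys and below all peaks. Since $\eta N^3<\rho/2$, it passes above each $p_{i,a_i}$ and below each $p'_{i,a_i}$. It thus crosses each of the first four valley-to-peak chains at least three times, and each of the other $2k-10$ such chains at least once. This gives at least $2k+2$ crossings, so $P$ is not $k$-convex.

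The polygon has $O(N)$ vertices with $O(\log N)$-bit rational coordinates, and is built in near-linear time. The theorem follows. ∎

## 7. Removing general position

We perturb an arbitrary simple polygon $P$ into general position without changing $\kappa$. First delete all vertices with a straight angle.

**Reflex vertices.** Slide a reflex vertex a short distance along an incident edge. This adds a triangle, two of whose sides already belong to the polygon. Every line meeting the triangle meets one of those two sides, so $\kappa$ does not increase. A sufficiently small enlargement cannot decrease $\kappa$, because witness points outside the polygon stay outside.

Two such slides move a reflex vertex $v$, with neighbours $p,q$, to any nearby point inside the triangle $pvq$. Move all reflex vertices generically in this way, one at a time. The result $P_1$ satisfies $\kappa(P_1)=\kappa(P)$, and any three collinear vertices of $P_1$ are all convex.

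**Convex vertices.** Next move each convex vertex $v$ outward, by a much smaller amount, to a generic point $v'$ such that $v$ lies inside the triangle $pv'q$. The result $P_2$ is in general position. It is a small enlargement of $P_1$, so $\kappa(P_2)\ge\kappa(P_1)$.

Suppose the inequality is strict for a sequence of displacements tending to zero. Choose generic witness lines $\ell_j$. After passing to a subsequence, they induce the same signs on corresponding vertices and converge to a line $\ell$.

- If $\ell$ contains at most two vertices of $P_1$, a perturbation of $\ell$ induces those same signs on $P_1$. This gives more than $\kappa(P_1)$ components, a contradiction.
- Otherwise all vertices on $\ell$ are convex. Each component of $\ell\cap P_1$ is then a convex vertex, an edge with convex ends, or a chord whose relative interior lies in the interior of $P_1$. A thin rectangle around such a component meets $P_1$, and every sufficiently small perturbation of $P_1$, in a convex set. For large $j$, the intersection $\ell_j\cap P_2$ lies within these rectangles. So it has at most $\kappa(P_1)$ components, again a contradiction.

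Thus $\kappa(P_2)=\kappa(P)$.

**Implementation.** We perform the perturbation symbolically, as in [8]. Using the original neighbours of $v$, put $d_v=(p-v)+(q-v)$. Replace $v$ by
$$v\pm\varepsilon_v(d_v+\gamma_vd_v^\perp),$$
with the plus sign for reflex vertices and the minus sign for convex ones. The parameters $\varepsilon_v,\gamma_v$ are successively smaller positive infinitesimals, with those of the reflex vertices first.

Every geometric test in our algorithms reduces to signs of constant-degree polynomials in the coordinates of $O(1)$ vertices and $O(1)$ auxiliary infinitesimals. Each test therefore still takes constant time. Theorems 1 and 3 hold for all simple polygons.

## 8. The remaining case

The complexity of recognition is now $\Theta(n)$ for $k=2$ and $\Theta(n\log n)$ for $k=3$. For fixed $k\ge5$, the quadratic algorithm is essentially optimal under the 4-AP hypothesis. We do not settle $k=4$. That case is 3SUM-hard [1], and it remains open whether it admits a truly subquadratic algorithm.
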